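# Higgs or Neutral Vector Boson Production with a $W$ Pair in $\gamma\gamma$ Collisions: the High-Energy Cross Sections in Closed Form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate analytically every term of the tree-level cross sections for $\gamma\gamma\to W^+W^-H$, $W^+W^-Z$ and $W^+W^-\gamma$ that survives at high energy. Each cross section has the form $A\ln(s/M_W^2)+C$. The slopes follow from known multi-Regge vertices. The constants require the amplitudes for a photon to fragment into two bosons, which we derive for all polarizations and integrate exactly in the masses. For $M_H=125$ GeV we find $\sigma(WWH)\simeq218\,{\rm fb}\,[\ln(s/M_W^2)-4.96]$. At equal collision energy this overtakes $WW$ fusion in $e^+e^-$ collisions near 3 TeV.

## 1. Introduction

Because of $t$-channel $W$ exchange, the cross section for $\gamma\gamma\to W^+W^-$ tends to the large constant $\sigma_0=8\pi\alpha^2/M_W^2$. Baillargeon and Boudjema [1] showed that radiation from this reaction is a sizeable source of Higgs bosons, $Z$ bosons and photons. They obtained the rates by Monte Carlo integration up to 2 TeV, and found $WWH$ production at 1 TeV to be about half as large as $e^+e^-\to\nu\bar\nu H$. Other numerical studies appeared in [2], and the vector channels enter the electroweak corrections to $W$ pair production [3]. Photon-initiated scalar production is now being studied for 10 TeV wakefield colliders [4].

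The analytic theory of these rates is known to leading logarithmic accuracy. The vertices for emission far in rapidity from both beams go back to Lipatov [5]. They were extended to the Standard Model by Bartels, Lipatov and Peters, and rederived from an effective action [6]. They fix the coefficient of $\ln s$ but not the scale of the logarithm. That is a serious limitation: with $M_W$ as the scale, the leading logarithm overestimates $WWH$ production by a factor of four at 2 TeV, and still by a factor of two at 10 TeV.

In this letter we obtain, for $X=\gamma,Z,H$,

$$
\sigma(\gamma\gamma\to W^+W^-X)=\sigma_0\,\frac{g_X^2}{16\pi^2}\,\big[A_XL+C_X+o(1)\big],\qquad L=\ln\frac{s}{M_W^2},
\tag{1}
$$

where $g_\gamma=e$, $g_Z=g\cos\theta_W$ and $g_H=g$. The results are eqs. (10), (21) and (23). To our knowledge the three constants have not been given before.

We use the impact-factor method developed for QED [7], whose QCD version includes Higgs emission [8]. The individual terms of our amplitudes have the form of the electroweak splitting amplitudes of [9]. Here their interference is essential.

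## 2. The amplitudes in a non-linear gauge

We set $M_W=1$ and $\mu=M_X^2/M_W^2$. As in [1], we use the non-linear Feynman gauge [10], which has no photon–$W$–Goldstone vertex. Every diagram is then a single $W$ line, with propagators $1/(P^2-1)$. When a line of momentum $P$ and polarization $v$ absorbs a neutral vector $(k,\epsilon)$, the vertex is

$$
\Gamma(\epsilon,k)\,v=\epsilon\cdot(2P+k)\,v+2(\epsilon\cdot v)\,k-2(k\cdot v)\,\epsilon .
\tag{2}
$$

With couplings removed, the contact vertex for two neutral vectors is $-2\epsilon\cdot\eta$ and the Higgs vertex is 1. These rules conserve the neutral current, so any multiple of its momentum may be dropped from the $Z$ polarization [1].

### 2.1 The contributing diagrams

Take $s\to\infty$ at fixed transverse momenta, and order the final particles in rapidity. By symmetry we may put the middle particle in the hemisphere of photon 1 and double the result. The most backward particle is then separated from the others by a large rapidity gap.

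A non-vanishing cross section requires an amplitude of order $s$, and hence vector exchange across the gap. There is no tree-level $\gamma\gamma X$ or $\gamma ZX$ vertex, so the backward particle is a $W$. We take it to be the $W^-$. The other charge contributes equally, as it does in $\sigma_0$.

Let $k_{1,2}$ be the photon momenta and $n=2k_2/s$. The $W^+$ and $X$ have momenta $p$ and $k$, with $n\cdot p=x$ and $n\cdot k=z=1-x$. Bold letters denote Euclidean transverse vectors. Define

$$
\mathbf q=\mathbf p+\mathbf k,\qquad \mathbf r=\mathbf p-x\mathbf q,\qquad \Delta=z^2+x\mu,
$$

$$
D_a=\mathbf r^2+\Delta,\qquad D_b=\mathbf p^2+1,\qquad \mathbf J=\frac{\mathbf r}{D_a}-\frac{\mathbf p}{D_b}.
$$

Then $(p+k)^2-1=D_a/(xz)$ and $(p-k_1)^2-1=-D_b/x$. The photon polarizations $\epsilon,\epsilon'$ are purely transverse. For the $W^+$ and a vector $X$ we use, respectively,

$$
b_T=b_\perp+\frac{\mathbf b\cdot\mathbf p}{x}\,n,\quad b_L=p-\frac nx,\qquad
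\eta_T=\eta_\perp+\frac{\boldsymbol\eta\cdot\mathbf k}{z}\,n,\quad \eta_L=-\frac{\sqrt\mu}{z}\,n .
$$

Suppose first that the $W^-$ is transverse, with polarization $b'$ and $b'\cdot k_1=0$. The first term of (2) is always $O(1)$. A scalar product of order $s$ can then come only from the single factor $k_2$ in the spin terms of photon 2. Unless this photon is attached next to the $W^-$, a propagator of order $1/s$ cancels that factor. Therefore, up to a phase,

$$
\mathcal M=\frac{2s\,e^2g_X}{\mathbf q^2+1}\,(\boldsymbol\epsilon'\cdot\mathbf b')\,\Phi ,
\tag{3}
$$

where $2\Phi$ is the amplitude for $W^*\gamma\to W^+X$ with $W^*$ polarization $n$.

A longitudinal $W^-$ does not contribute. To see this, use the Ward identity to trade the momentum part of each longitudinal $W$ polarization for an external Goldstone boson. The remaining part of the $W^-$ polarization is orthogonal to $\epsilon'$ and drops out of (3). The Goldstone diagrams have at most three momenta in the numerator, so they are at most $O(s)$. To avoid a propagator of order $1/s$, the Goldstone boson and photon 2 must share a vertex. There the backward momenta are contracted only with $\epsilon'$, and the amplitude is $O(1)$.

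### 2.2 Fragmentation amplitudes

On a line with transverse momentum $\mathbf P$, eq. (2) gives $\Gamma(\epsilon,k_1)n=-2\epsilon_{\mathbf P}$, where $\epsilon_{\mathbf P}=\epsilon+(\boldsymbol\epsilon\cdot\mathbf P)n$. The two Higgs diagrams sum to $\Phi=-xz\,b\cdot\epsilon_{\mathbf q}/D_a+x\,b\cdot\epsilon_{\mathbf p}/D_b$. Thus

$$
\Phi_T=x\,(\mathbf b\cdot\boldsymbol\epsilon)\Big(\frac z{D_a}-\frac1{D_b}\Big),\qquad \Phi_L=xz\,\boldsymbol\epsilon\cdot\mathbf J .
\tag{4}
$$

For a vector there are three diagrams:

$$
\Phi=-\frac{xzN_a}{D_a}-\frac{xN_b}{2D_b}-(\epsilon\cdot\eta)(b\cdot n),
$$

$$
N_a=b\cdot\Gamma(\eta,-k)\epsilon_{\mathbf q},\qquad N_b=b\cdot\Gamma(\epsilon,k_1)\Gamma(\eta,-k)n .
$$

Here $\Gamma(\eta_T,-k)n=2z\eta_\perp-2(\boldsymbol\eta\cdot\mathbf p)n$ and $\Gamma(\eta_L,-k)n=-\sqrt\mu\,n$. In terms of

$$
V(\mathbf u)=\frac{(\boldsymbol\eta\cdot\mathbf u)(\mathbf b\cdot\boldsymbol\epsilon)}z+\frac{(\mathbf b\cdot\mathbf u)(\boldsymbol\eta\cdot\boldsymbol\epsilon)}x-(\boldsymbol\epsilon\cdot\mathbf u)(\mathbf b\cdot\boldsymbol\eta),
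$$

the contractions are those of Table 1.

| $W^+,X$ | $N_a$ | $N_b$ | $\Phi$ |
|---|---|---|---|
| $T,T$ | $2V(\mathbf r)$ | $-4zV(\mathbf p)$ | $-2xzV(\mathbf J)$ |
| $L,T$ | $\boldsymbol\epsilon\cdot\boldsymbol\eta\,\big(\frac{D_a}{xz}-\mu-\frac{2z}x\big)$ | $-\frac{2z}x\,\boldsymbol\epsilon\cdot\boldsymbol\eta\,(D_b-2)$ | $z\,\boldsymbol\epsilon\cdot\boldsymbol\eta\,\big(\frac{x\mu+2z}{D_a}-\frac2{D_b}\big)$ |
| $T,L$ | $\sqrt\mu\,\frac{1+x}z\,\mathbf b\cdot\boldsymbol\epsilon$ | $-2\sqrt\mu\,\mathbf b\cdot\boldsymbol\epsilon$ | $-\sqrt\mu\,x\,\mathbf b\cdot\boldsymbol\epsilon\,\big(\frac{1+x}{D_a}-\frac1{D_b}\big)$ |
| $L,L$ | $\sqrt\mu\,\boldsymbol\epsilon\cdot\mathbf r$ | $-2\sqrt\mu\,z\,\boldsymbol\epsilon\cdot\mathbf p$ | $-\sqrt\mu\,xz\,\boldsymbol\epsilon\cdot\mathbf J$ |

**Table 1:** *Amplitudes for the emission of a neutral vector boson.*

Let $F=\sum|\Phi|^2/x$, summed over final polarizations. For either photon helicity,

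$$
F_H=x\Big[\Big(\frac z{D_a}-\frac1{D_b}\Big)^2+\frac{z^2}2\mathbf J^2\Big],
\tag{5}
$$

$$
xF_V=\Big[4(1-xz)^2+\frac\mu2x^2z^2\Big]\mathbf J^2+z^2\Big(\frac{x\mu+2z}{D_a}-\frac2{D_b}\Big)^2+\mu x^2\Big(\frac{1+x}{D_a}-\frac1{D_b}\Big)^2 .
\tag{6}
$$

Both terms of (1) are therefore the same for $J_Z=0$ and $J_Z=2$. We shall also use

$$
\mathbf J^2=\frac{1+\Delta+x^2\mathbf q^2}{D_aD_b}-\frac\Delta{D_a^2}-\frac1{D_b^2}.
\tag{7}
$$

### 2.3 Phase space

As $z\to0$, $D_a$ becomes $\mathbf k^2+\mu$, and $F$ tends to

$$
F_H^0=\frac1{D_b^2},\qquad F_V^0=\frac{4(\mathbf q^2+1)}{D_aD_b}+\frac{\mu-4}{D_b^2}.
$$

These agree with the squared multi-Regge vertices of [6], which describe the whole central region. Hence (5) and (6) hold down to zero rapidity of $X$, that is, to $z_0=\sqrt{(\mathbf k^2+\mu)/s}$. At the other end $\Phi=O(x)$, so a central $W$ gives no logarithm.

Relative to the two-body phase space, the extra particle brings a factor $dz\,d^2\mathbf p/(16\pi^3xz)$. The bracket in (1) is thus $2\langle\int_{z_0}^1F\,dz/z\rangle$, where

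$$
\langle\,\cdots\rangle=\int\frac{d^2\mathbf q}{\pi(\mathbf q^2+1)^2}\int\frac{d^2\mathbf p}\pi\,(\cdots).
$$

Writing $f(x)=\langle F\rangle$, we obtain

$$
A=f(1),\qquad C=-\big\langle F^0\ln(\mathbf k^2+\mu)\big\rangle+2\int_0^1dx\,\frac{f(x)-f(1)}{1-x}.
\tag{8}
$$

The transverse integrals converge as a power at large momenta, and wide-angle production falls as $1/s$ up to logarithms. By the usual power counting of the method [7], the omitted terms vanish as a power of $M_W^2/s$. We do not calculate them.

## 3. High-energy form of the cross sections

### 3.1 $\gamma\gamma\to W^+W^-\gamma$

Here $\mu=0$, and we impose the cut $t\equiv\mathbf k^2>\tau=(p_T^{\rm min}/M_W)^2$. Put $D_0=\mathbf q^2+1$ and $D_c=(\mathbf q-\mathbf k/z)^2+1=D_a/z^2$. Using (7) and the identity $(1-xz)^2=z^2+x^2(1+z^2)$, eq. (6) becomes

$$
F_\gamma=4x\Big[\frac{(1-xz)^2D_0}{z^2D_bD_c}-(1+z^2)\Big(\frac1{zD_c}-\frac1{D_b}\Big)^2\Big].
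$$

The denominators obey $xD_0+zD_c-D_b=xt/z$. Partial fractions therefore reduce the $\mathbf q$ integral at fixed $\mathbf k$ to

$$
B(t)=\int\frac{d^2\mathbf q}{\pi D_0D_b}=\int_0^1\frac{du}{1+u(1-u)t}
$$

and its versions with one or both denominators squared, $B_1=(tB)'/2$ and $B_2=-(tB)''$. For $G=\int d^2\mathbf q\,F_\gamma/(\pi D_0^2)$ this gives

$$
\begin{aligned}
G={}&\frac4t\Big[\frac{(1-xz)^2}z+\frac{2z(1+z^2)}t\Big]\Big[xB\Big(\frac{x^2t}{z^2}\Big)+zB(t)-B\Big(\frac t{z^2}\Big)\Big]\\
&+\frac{8(1+z^2)}t\Big[zB_1(t)-B_1\Big(\frac t{z^2}\Big)\Big]-4x(1+z^2)\Big[B_2(t)+\frac1{z^2}B_2\Big(\frac t{z^2}\Big)\Big].
\end{aligned}
$$

The Mellin transform of $B$ is $\tilde B(\nu)=\Gamma(\nu)\Gamma(1-\nu)^3/\Gamma(2-2\nu)$. For $0<{\rm Re}\,\nu<1$ and $a=2\nu$, rescaling $t$ in each term gives

$$
\begin{aligned}
\frac1{4\tilde B}\int_0^\infty\! dt\,t^\nu G={}&\frac{(1-xz)^2}z\big(x^{1-a}z^a+z-z^a\big)-\frac{1-\nu}{3-a}\,z(1+z^2)\big(x^{3-a}z^{a-2}+z-z^{a-2}\big)\\
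&+(1-\nu)(1+z^2)\big[z-z^a-\nu x(1+z^a)\big].
\end{aligned}
$$

In the $1/t^2$ term we replaced $B$ by $B-1$, which is allowed because $x+z-1=0$.

At $z=0$ the right side equals $1-\nu+\nu^2$. Subtracting this value and integrating with $dz/z$ produces only Beta functions and rational terms. Their sum is

$$
\begin{aligned}
h(a)={}&-\frac{\pi\,(96-104a+50a^2-7a^3+a^4)}{48\sin\pi a}+\frac{37-6a-5a^2}{24}\\
&+\frac3{4(1-a)}+\frac1a-\frac{27}{8(1+a)}+\frac2{2+a}-\frac{19}{4(3+a)} .
\end{aligned}
\tag{9}
$$

The factor $\ln t$ in (8) becomes $\partial_\nu$. Inverting the transform, we find for any fixed cut

$$
\boxed{A_\gamma L+C_\gamma=4\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{d\nu}{2\pi i}\,\frac{\tau^{-\nu}}\nu\Big\{(L-\partial_\nu)\big[(1-\nu+\nu^2)\tilde B\big]+2\tilde B\,h(2\nu)\Big\}.}
\tag{10}
$$

The apparent pole of $h$ at $a=1$ cancels. For a small cut, the residues at $\nu=0,-\frac12,-1,-\frac32$ give

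$$
\begin{aligned}
A_\gamma L+C_\gamma={}&4(L-1)(1-\ln\tau)+\frac{268}9-\frac{16\pi^2}3+2\pi^2\sqrt\tau\\
&+\tau\Big[2L-\frac{14}3(1-\ln\tau)\Big]-\frac{75\pi^2}{64}\tau^{3/2}+O(\tau^2L,\ \tau^2\ln\tau).
\end{aligned}
\tag{11}
$$

At fixed $p_T^{\rm min}$ the growth is a single logarithm, as the multi-Regge analysis requires, rather than the $\ln^2s$ suggested in [1].

### 3.2 $\gamma\gamma\to W^+W^-Z$

For a massive boson put $c=\cos\theta=1-\mu/2$ and $\kappa=1-c^2$. The integrals can be done because

$$
\Delta=1-2cx+x^2=|1-xe^{i\theta}|^2 ,
$$

with an angle $\theta$ that does not depend on $x$.

We need one known result, the two-loop vacuum integral in two dimensions [11]:

$$
\Sigma(a,d)=\int\frac{d^2\mathbf u\,d^2\mathbf p/\pi^2}{(\mathbf u^2+a)(\mathbf p^2+1)((\mathbf p-\mathbf u)^2+d)},\qquad
\Sigma(|w|^2,|1-w|^2)=\frac{2\mathcal D(w)}{{\rm Im}\,w}.
$$

Here $\mathcal D$ is the Bloch–Wigner dilogarithm, with $d\mathcal D=\ln|w|\,d\arg(1-w)-\ln|1-w|\,d\arg w$. Setting $\mathbf u=x\mathbf q$ and $w=xe^{i\theta}$ gives

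$$
T(x)\equiv x\Big\langle\frac{\mathbf q^2+1}{D_aD_b}\Big\rangle=\frac{2\mathcal D(xe^{i\theta})}{\sin\theta},\qquad T'(x)=-\frac{2\ln x}\Delta .
\tag{12}
$$

Next we take $-x^2\partial_a\Sigma$ at fixed $d=\Delta$. With $\Lambda=2\,{\rm Im}\,w$, the required derivatives are $\partial_a\arg(1-w)=-1/\Lambda$, $\partial_a\arg w=(c-x)/(x\Lambda)$ and $\partial_a\Lambda=2(1-cx)/\Lambda$. Hence

$$
I(x)\equiv\Big\langle\frac1{D_aD_b}\Big\rangle=\frac{(1-cx)T+2x\ln x+(c-x)\ln\Delta}{2\kappa x}.
\tag{13}
$$

Also $\langle D_b^{-2}\rangle=1$ and $\langle D_a^{-2}\rangle=1/\Delta$, so (7) gives $j\equiv\langle\mathbf J^2\rangle=-2+2(1-cx)I+xT$.

The $Z$ spectrum is best written in terms of that of a Higgs boson of the same mass. From (5) and (6),

$$
f_H=x\Big[1-2zI+\frac{z^2}\Delta+\frac{z^2}2j\Big],
\tag{14}
$$

$$
f_Z=4(1-2xz)T+(\mu-4)f_H+6xz^2j+\mu(\mu-4)\frac{xz^2}\Delta .
\tag{15}
$$

To reach (15) we used the identity for $(1-xz)^2$ above, $x\mu+2z=2(1-cx)$, and

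$$
z^2(x\mu+2z)^2+\mu x^2(1+x)^2=4(x^2+z^2)\Delta+(\mu-4)(\mu+1)x^2z^2 .
$$

The remaining integrals run over $0<x<1$. With ${\rm Cl}_2(\theta)=\sum_{n\ge1}\sin(n\theta)/n^2$, define

$$
\ell=\ln\mu,\quad U=\frac{\pi-\theta}{2\sin\theta},\quad S=\frac{2\,{\rm Cl}_2(\theta)}{\sin\theta},\quad R=\frac{\pi^2}6-\frac{(\pi-\theta)^2}2,\quad I_1=\frac{S-\ell}{4-\mu}.
\tag{16}
$$

Then $U=\int dx/\Delta$, $S=T(1)$, $R=\int\ln\Delta\,dx/x$ and $I_1=I(1)$. The moments $u_n=\int x^n dx/\Delta$ and $t_n=\int x^nT'dx$ satisfy

$$
u_{n+2}-2cu_{n+1}+u_n=\frac1{n+1},\qquad t_{n+2}-2ct_{n+1}+t_n=\frac2{(n+1)^2},
$$

starting from $u_0=U$, $u_1=cU+\ell/2$, $t_0=S$ and $t_1=cS+R$. Integration by parts gives

$$
\int x^nT\,dx=\frac{S-t_{n+1}}{n+1},\qquad \int x^n\ln\Delta\,dx=\frac{\ell-2u_{n+2}+2cu_{n+1}}{n+1}.
$$

In particular $\int xT\,dx=\kappa S-cR-1$. The moments $m_n=\int x^nI\,dx$ follow from (13):

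$$
\begin{aligned}
m_1&=I_1-\tfrac12(cS+R),\\
m_2&=\tfrac13\big[I_1+(1-2c^2)S-2cR+\kappa U\big]-\tfrac16(c\ell+5),\\
m_3&=\tfrac13\big[I_1+(2c-3c^3)S+2c\kappa U-4c\big]+\tfrac16\big[(1-6c^2)R+(1-2c^2)\ell\big]-\tfrac5{24}.
\end{aligned}
$$

Two combinations occur in (8):

$$
E\equiv\int\frac{xz}\Delta\,dx=(1+c-2c^2)U+(\tfrac12-c)\ell-1,
\tag{17}
$$

$$
\begin{aligned}
Q\equiv\int xz\,j\,dx={}&-\tfrac13+2\big[m_1-(1+c)m_2+cm_3\big]+\int x^2zT\,dx\\
={}&\tfrac13\big[4I_1+(2c^2-2c-1)S-2(1-c)R+c(2+c-2c^2)\ell\\
&\quad-2\kappa(1+c-2c^2)U\big]+\tfrac{13}{18}+\tfrac c6-\tfrac{2c^2}3 .
\end{aligned}
\tag{18}
$$

For the first term of $C$ in (8), use $B_2=-2B_1'$ and $B_1(0)=\frac12$. Integration by parts gives $\langle D_b^{-2}\ln(\mathbf k^2+\mu)\rangle=\int_0^\infty B_2\ln(t+\mu)\,dt=\ell+2I_1$. The constant belonging to $f_H$ is therefore

$$
C_H(\mu)=-\ell-2I_1-2-4m_1+2E+Q .
\tag{19}
$$

Only the term $4T$ of (15) is left. The substitution $t=(1-x)^2/x$ turns the measure $B\,dt/(t+\mu)$ into $T'dx$, and $t+\mu$ into $\Delta/x$. Also $\int(T-S)\,dx/z=\int T'\ln z\,dx$. This term thus contributes $4Y$ to $C_Z$, where

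$$
Y=\int T'\ln\frac{xz^2}\Delta\,dx .
$$

The Fourier series of $1/\Delta$ gives $\int T'\ln x\,dx=-\theta(\pi-\theta)(2\pi-\theta)/(3\sin\theta)$. With $x=e^{-y}$, the rest of $Y$ is $K(\theta)/\sin\theta$, where

$$
K(\theta)=\int_0^\infty dy\,\frac{y\sin\theta}{\cosh y-c}\,\ln\frac{\cosh y-1}{\cosh y-c},\qquad K(0)=0 .
$$

The function $\ln(\cosh y-\cos\theta)$ is harmonic in $(y,\theta)$. We may therefore trade the $\theta$ derivative of $\sin\theta/(\cosh y-c)$ for a $y$ derivative and integrate by parts. This gives

$$
K'(\theta)=\int_0^\infty\frac{dt}{t+\mu}\ln\frac t{t+\mu}+(1-c)S=-\frac{\pi^2}6+2\tan\frac\theta2\,{\rm Cl}_2(\theta),
$$

and so

$$
Y=\frac1{\sin\theta}\Big[2\int_0^\theta\!d\varphi\,\tan\frac\varphi2\,{\rm Cl}_2(\varphi)-\frac{\theta(\pi-\theta)(2\pi-\theta)}3-\frac{\pi^2\theta}6\Big].
\tag{20}
$$

Collecting the terms of (15), we arrive at

$$
\boxed{\begin{aligned}A_Z&=4S+\mu-4,\\ C_Z&=4Y-16(\kappa S-cR-1)+(\mu-4)\big[C_H(\mu)+2\mu E\big]+12Q .\end{aligned}}
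\tag{21}
$$

For the masses of [1], $M_W=80.1$ GeV and $M_Z=91.18$ GeV, we have $S=2.1454$, $Y=-5.569$, $E=0.1771$ and $Q=0.0803$. Then $A_Z=5.877$ and $C_Z=-24.51$.

The limit $\mu\to0$ provides a check. There (21) gives

$$
A_ZL+C_Z\to4(L-1)(1-\ln\mu)+\tfrac{304}9-6\pi^2 .
$$

For $\mu\ll\tau\ll1$, the region $\mathbf k^2<\tau$ is described by the soft limit $F_V=4(D_a-z^2)/D_a^2$. It contributes $4(L-1)\ln(\tau/\mu)+4-2\pi^2/3$. Removing this region reproduces the $\tau\to0$ terms of (11), which were obtained by a different integration.

The ratio $Z_L/Z_T$ was found in [1] to rise from 24% at 0.5 TeV to 32% at 2 TeV. We can now give its limit. Our polarization basis differs from centre-of-mass helicity only at rapidities of order one, which does not affect the coefficient of $L$. By Table 1, the longitudinal part of $A_Z$ is $\mu\langle(2/D_a-1/D_b)^2\rangle=4+\mu-4\mu I_1$. Hence

$$
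\lim_{s\to\infty}\frac{\sigma(Z_L)}{\sigma(Z_T)}=\frac{4+\mu-4\mu I_1}{4(S-2+\mu I_1)}=0.400 .
\tag{22}
$$

### 3.3 $\gamma\gamma\to W^+W^-H$

Equation (14) gives the limiting distribution of the Higgs energy fraction, $d\sigma/dz=\sigma_0g^2f_H/(8\pi^2z)$. It also gives $A_H=f_H(1)=1$. Inserting (17) and (18) in (19), we obtain

$$
\boxed{\begin{aligned}
C_H={}&-\frac{14}3I_1+\frac{2c^2+4c-1}3S+\frac{2(2+c)}3R-\frac{c(4-c+2c^2)}3\,\ell\\
&+\frac23(1-c)(1+2c)(2+c^2)\,U-\frac{59}{18}+\frac c6-\frac{2c^2}3 ,
\end{aligned}}
\tag{23}
$$

with $c=1-M_H^2/(2M_W^2)$ and the functions (16). Their integral representations extend the result to $M_H\ge2M_W$.

The constant is large and varies little in the intermediate mass range. It is $-4.94$ at $M_H=100$ GeV and $-4.96$ at 125 GeV. It cancels three quarters of the logarithm at 2 TeV and half of it at 10 TeV.

Table 2 compares our formulae with the Monte Carlo results of [1]. We use the masses of that paper and its value $\sin^2\theta_W=0.232$. It does not quote $\alpha$; we take $\alpha=1/128$ throughout, the standard choice that matches its $WW\gamma$ normalization.

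| $\sqrt s$ (TeV) | 0.5 | 1 | 1.5 | 2 |
|---|---|---|---|---|
| $WW\gamma$, eq. (11) | 1242 | 2463 | 3178 | 3685 |
| $WW\gamma$, ref. [1] | 1254 | 2469 | 3195 | 3678 |
| $WWZ$, eq. (21) | $<0$ | 990 | 1903 | 2551 |
| $WWZ$, ref. [1] | 428 | 1443 | 2195 | 2734 |
| $WWH$, eq. (23) | | | | 373 |
| $WWH$, ref. [1] | | | | $\simeq400$ |

**Table 2:** *Cross sections in fb, with $p_T^\gamma>20$ GeV and $M_H=100$ GeV.*

The photon channel agrees to 1% at all four energies. In the massive channels our values are about 7% low at 2 TeV, and the formulae should not be used much below that energy. The $WWZ$ deficit falls roughly as $L^2/s$, as expected of a power correction.

## 4. Comparison with the $e\gamma$ and $e^+e^-$ modes

Each hemisphere contributes $(L+C)/2$ to Higgs production, so one photon can be replaced by an electron without changing the other half of the calculation.

For $e\to\nu$ the current contracted with $n$ is $2\sqrt x$, and the adjacent $W$ propagator is $-x/(\mathbf p^2+x)$. Thus $F=x^2/(\mathbf p^2+x)^2$ and $f=x$. Equation (8) gives

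$$
C_e=-2-\ell-2I_1 .
$$

For a heavy Higgs boson this reproduces the familiar factor $\ln(s/M_H^2)-2$ of $WW$ fusion [12].

For each unpolarized lepton beam, $e^2$ is replaced by $g^2/4$, and only one charge assignment remains. With $\alpha_W=g^2/4\pi$, and up to terms that vanish at high energy,

$$
\begin{aligned}
\sigma(\gamma\gamma\to WWH)&=\frac{2\alpha^2\alpha_W}{M_W^2}(L+C_H)&&=217.7\ {\rm fb}\,(L-4.96),\\
\sigma(e\gamma\to\nu WH)&=\frac{\alpha\,\alpha_W^2}{4M_W^2}\Big(L+\frac{C_H+C_e}2\Big)&&=126.5\ {\rm fb}\,(L-4.44),\\
\sigma(e^+e^-\to\nu\bar\nu H)&=\frac{\alpha_W^3}{16M_W^2}(L+C_e)&&=147.0\ {\rm fb}\,(L-3.92).
\end{aligned}
\tag{24}
$$

The numbers use $M_H=125$ GeV, $M_W=80.38$ GeV, $\alpha=1/137.04$ for real photons, and $\alpha_W=\sqrt2G_FM_W^2/\pi$.

At 10 TeV the three rates are 1.02, 0.66 and 0.84 pb. The ratio of the first to the last tends to $32\alpha^2/\alpha_W^2=1.48$. These two expressions cross at 2.8 TeV, a value that power corrections will shift somewhat. With unpolarized beams at equal collision energy, the mechanism proposed in [1] therefore becomes the largest of the three.

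## 5. Effect of the luminosity spectrum

Consider a normalized luminosity spectrum of fixed shape in $\rho=s_{\gamma\gamma}/s_{ee}$, whose mean $\overline{\ln\rho}$ is finite. As $s_{ee}\to\infty$, the remainder in (1) tends to zero at each $\rho$. It is also bounded by a constant times $1+|\ln\rho|$, even below threshold. By dominated convergence, the folded cross sections are again given by (1), with

$$
L\to\ln(s_{ee}/M_W^2)+\overline{\ln\rho}\,.
$$

Asymptotically, the laser and electron polarizations affect the rates per unit luminosity only through this one number. The crossing with $WW$ fusion moves to

$$
\sqrt{s_{ee}}\simeq2.8\ {\rm TeV}\times\exp\big(-1.54\,\overline{\ln\rho}\,\big).
$$

This is about 5 TeV for a spectrum concentrated at the Compton edge $\sqrt\rho=0.83$, and higher for broader spectra.

In summary, eqs. (10), (21) and (23) determine the three tree-level cross sections up to terms that vanish at high energy, for any photon helicities and with the exact dependence on the masses and on the photon cut. Power corrections, loop corrections and angular acceptance cuts on the $W$ bosons are not included.
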